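\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Arr}{\mathcal{A}}
\newcommand{\Topt}{\mathcal{T}_{opt}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\len}{\operatorname{len}}

\title{Crossings Inside Convex Hulls --- A Simpler Way to\\
  Approximate the Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Given $n$ points and $n$ lines in the plane, one wants a spanning
  tree of the points that crosses the lines as few times as possible.
  Har-Peled and Indyk showed that such a tree can be
  $(1+\eps)$-approximated in near linear time. We give a short,
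  elementary proof of their theorem. It rests on the observation that
  if no two points of a set are separated by many lines, then only a
  small part of the arrangement lies inside the convex hull of the set.
  The algorithm uses only convex hulls, a plane sweep, breadth-first
  search and one graph MST computation. It takes
  $O(\eps^{-4}n\log^7 n)$ time in the worst case, and succeeds with
  high probability.
\end{abstract}

%----------------------------------------------------------------
\section{Introduction}

A set $L$ of lines turns the plane into a discrete space, in which the
distance between two points is the number of lines that separate them.
Under this \emph{crossing metric}, a minimum spanning tree (MST) of a
point set $P$ is a tree with the fewest crossings with $L$ in total.
It is the min-sum relative of spanning trees with low crossing number
\cite{Wel92,Har09}, which control the crossings of the worst line.
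Already for $|P|=|L|=n$, the arrangement of $L$ may have quadratic
size, and the weight $W$ of the MST may be of order $n^{3/2}$. Thus, a
near linear algorithm cannot afford even to list the crossings of its
own output.

Nevertheless, Har-Peled and Indyk \cite{HI00} showed how to find, with
high probability, a tree of weight at most $(1+\eps)W$ in $\Ot(n)$
expected time.\footnote{As in \cite{HI00}, $\Ot(\cdot)$ hides factors
  polynomial in $1/\eps$ and $\log n$. This is the main theorem of
  \cite{HI00}, and it concludes Section~3 there. That paper also gives
  an embedding into Hamming space, a separate result that we do not
  discuss.}
For each distance scale, they sample the lines and propagate a
wavefront from $P$, for a few steps, in the arrangement of the sample.
This arrangement is too large to build, and three tools are needed to
explore it. The faces are produced on demand by the online
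point-location structure of Har-Peled and Sharir \cite{HS01}. Their
total size is controlled by a bound of de~Berg, Dobrindt and
Schwarzkopf \cite{BDS95} on the number of vertices near a face. Both
results rest on Davenport--Schinzel sequences. Finally, a separate
algorithm estimates $W$, so as to choose the first scale. We know of
no other proof of the theorem.

In this paper, we prove the theorem without these three tools. Two
observations take their place:
\begin{itemize}
\item Suppose that any two points of a set $Q$ are separated by at most
  $K$ lines. Then the convex hull of $Q$ contains only $O(K^2|Q|)$
  vertices of the arrangement. It also contains a shortest path between
  any two points of $Q$. So one can build this part of the arrangement
  outright, and search all of it.

\item The faces of nested random samples of $L$ split $P$ into clusters
  to which the first observation applies, with $K=\Ot(1)$, once the
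  lines are suitably sampled. A path that visits $P$ cluster by cluster
  tells us which lines meet which hull. At all scales down to $W/n$,
  this path has only $\Ot(n)$ crossings with the sampled lines, and
  smaller scales do not matter. So one can work from coarse scales to
  fine ones until a time limit expires, without knowing $W$.
\end{itemize}

The other ingredients are known. From \cite{HI00} we keep the
estimation of distances by one sample per scale, the flooding of an
arrangement, and the idea that very short edges need not be accurate.
Grouping points by their face in a sample is the bit sampling of Indyk
and Motwani \cite{IM98}, which \cite{HI00} use for their embedding. Our
count of clusters is the usual one for random hierarchical partitions
\cite{Bar96,Ind04}, and partitions induced by samples have been used
before to find orders with few crossings in set systems
\cite{CCG25,DK26}. The way we extract edges from a flood is Mehlhorn's
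\cite{Meh88}, and the way we intersect lines with a path is that of
Chazelle and Guibas \cite{CG86}. We prove everything we need from these
sources, and quote only textbook algorithms and the Chernoff
inequality.

Section~\ref{sec:hull} contains the geometry, which is deterministic.
Section~\ref{sec:approx} gives the algorithm and its analysis, ending
with Theorem~\ref{theo:main}. Section~\ref{sec:conc} lists some
remaining questions.

%----------------------------------------------------------------
\section{Wavefront Propagation Inside a Convex Hull}
\label{sec:hull}

Throughout, $P$ is a set of $n\ge 2$ points and $L$ is a set of $n$
lines, and $\Arr(R)$ denotes the arrangement of $R\subseteq L$. As in
\cite{HI00}, each point lies in a face of $\Arr(L)$, that is, on no
line. A symbolic perturbation of the input then changes no distance, so
we may assume general position.

\begin{defn}
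  For $R\subseteq L$, let $\D_R(p,q)$ be the number of lines of $R$
  that separate $p$ from $q$. Fix an MST $\Topt$ of $P$ under $\D_L$,
  and let $W$ be its weight. A line \emph{splits} $Q\subseteq P$ if it
  separates two points of $Q$.
\end{defn}

\begin{lemma}\label{lem:hull}
  Let $Q\subseteq P$, let $R\subseteq L$ consist of lines that split
  $Q$, and let $K\ge1$ be such that $\D_R(p,q)\le K$ for all
  $p,q\in Q$. Then $|R|\le K|Q|$, and at most $3K^2|Q|$ vertices of
  $\Arr(R)$ lie in $\conv(Q)$.
\end{lemma}

\begin{proof}
  Fix a point of $Q$. Each line of $R$ separates it from some other
  point of $Q$, so $|R|\le K|Q|$.

  For $\ell\in R$, the chord $\ell\cap\conv(Q)$ has its endpoints on
  edges $ab$ and $a'b'$ of the hull, and so it lies in
  $\conv\{a,b,a',b'\}$. A line that meets the chord must therefore
  separate $a$ from one of $b,a',b'$. There are at most $3K$ such lines
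  in $R$, so each chord carries at most $3K$ vertices.
\end{proof}

We next build this part of the arrangement and flood it. Recall that a
plane sweep computes the subdivision formed by $s$ segments with $v$
intersection points, and locates $m$ given points in it, in
$O((s+v+m)\log(s+m))$ time \cite{BO79,BCKO08}.

\begin{lemma}\label{lem:flood}
  Given $Q$ and $R$ as in Lemma~\ref{lem:hull}, one can compute in
  $O(K^2|Q|\log n)$ time, without knowing $K$,
  \begin{itemize}
  \item[(i)] the partition of $Q$ by the faces of $\Arr(R)$, and
  \item[(ii)] a multigraph on $Q$, with edge lengths
    $\len(uv)\ge\D_R(u,v)$, in which any $p,q\in Q$ are joined by a
    path whose every edge has length at most $\D_R(p,q)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The case $|Q|\le2$ is trivial, as two points are at distance $|R|$.
  Otherwise, compute $\conv(Q)$, clip each line to it by binary search,
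  and sweep the chords, the hull edges and the points of $Q$. By
  Lemma~\ref{lem:hull}, this takes $O(K^2|Q|\log n)$ time. It divides
  the hull into convex \emph{cells}, one for each face of $\Arr(R)$
  that meets the hull, and this gives (i).

  Call two cells adjacent if they share an edge. Choose a
  representative point in each cell that contains points of $Q$, and
  run one breadth-first search from all these cells at once. For every
  cell $x$, it finds the number $t(x)$ of steps to a nearest such cell,
  and the representative $f(x)$ of that cell. Output the edges
  \begin{itemize}
  \item $u\,f(x)$, of length $0$, for each $u\in Q$ and its cell $x$;
  \item $f(x)f(y)$, of length $t(x)+1+t(y)$, for each pair of adjacent
    cells $x,y$.
  \end{itemize}
  This takes time linear in $|Q|$ and the size of the subdivision.
  Each step crosses one line of $R$, so $\len(uv)\ge\D_R(u,v)$ for
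  every edge $uv$.

  The segment $pq$ stays in the hull, and visits a sequence of adjacent
  cells $x_0,\dots,x_m$, where $m=\D_R(p,q)$. As $x_0$ and $x_m$ contain
  points of $Q$, we have $t(x_j)\le j$ and $t(x_{j+1})\le m-j-1$. Hence
  every edge of the walk $p,f(x_0),\dots,f(x_m),q$ has length at most
  $m$.
\end{proof}

To apply Lemma~\ref{lem:flood}, we have to find the lines that split
$Q$. These are exactly the lines that cross a polygonal path with
vertex set $Q$.

\begin{lemma}[\cite{CG86}]\label{lem:path}
  Given a polygonal path $\sigma$ visiting each point of $P$ once, and
  a set $R\subseteq L$, one can list all crossings between the lines of
  $R$ and the edges of $\sigma$ in $O((n+X)\log^2n)$ time, where $X$ is
  their number.
\end{lemma}

\begin{proof}
  Build a balanced binary tree over the edges of $\sigma$, and store at
  each node the convex hull of its subpath. This takes $O(n\log^2n)$
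  time. A line meets a subpath if and only if it meets its hull, which
  a binary search decides in $O(\log n)$ time. For each line, descend
  from the root into the nodes whose subpath it meets. A line with $j$
  crossings is tested at $O(1+j\log n)$ nodes.
\end{proof}

%----------------------------------------------------------------
\section{The Approximation Algorithm}
\label{sec:approx}

We may assume that $\eps\le1$. Fix a constant $c\ge1$, which governs
the failure probability, and set
\[
  \delta=\frac{\eps}{44},\qquad
  \lambda=(c+3)\ln n,\qquad
  k=\frac{3\lambda}{\delta^2},\qquad
  K=2\lambda k,\qquad
  h=\lceil\log_2 (4n)\rceil .
\]
The \emph{scales} are the numbers $2^h,2^{h-1},\dots,2^{-h}$. The
algorithm works in independent \emph{rounds}. A round uses two samples
at each scale: a sparse one to cluster the points, and a denser one to
measure distances within the clusters.

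\begin{defn}
  In a round, each line $\ell\in L$ draws an independent uniform number
  $\xi_\ell\in[0,1]$. For a scale $r$, let
  \[
    R_r=\{\ell:\xi_\ell\le 1/r\}
    \qquad\text{and}\qquad
    S_r=\{\ell:\xi_\ell\le k/r\},
  \]
  except that $R_{2^h}=\emptyset$. Let $\nu_r=\min(1,k/r)$ be the
  probability that a line is in $S_r$. The \emph{$r$-clusters} are the
  classes of the partition of $P$ by the faces of $\Arr(R_r)$, and
  $N_r$ is their number.
\end{defn}

Thus $P$ is the only $2^h$-cluster. For every scale $r>2^{-h}$ we have
$R_r\subseteq R_{r/2}\subseteq S_r$, and in particular the
$(r/2)$-clusters refine the $r$-clusters.

\begin{figure}[tb]
  \centering
  \fbox{\begin{minipage}{0.94\textwidth}
    \textsc{Algorithm} \texttt{HullMST}$(P,L,\eps)$

    \smallskip
    Let $G$ be the multigraph on $P$ with no edges. Execute
    \texttt{Round} independently $\lceil2\lambda\rceil$ times. Stop
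    each execution after $\tau$ steps, keeping the edges it has added.
    Return an MST of $G$ under the weights $w$, or an arbitrary
    spanning tree of $P$ if $G$ is disconnected.

    \medskip
    \textsc{Procedure} \texttt{Round}

    \smallskip
    Draw the numbers $\xi_\ell$, and let $\sigma$ be an arbitrary path
    through $P$.\\
    For $r=2^h,2^{h-1},\dots,2^{-h}$ do:
    \begin{enumerate}
    \item List the crossings of $S_r$ with $\sigma$, using
      Lemma~\ref{lem:path}. For each $r$-cluster $Q$, collect the set
      $S(Q)$ of lines of $S_r$ that cross an edge of $\sigma$ with both
      endpoints in $Q$.
    \item For each $r$-cluster $Q$, apply Lemma~\ref{lem:flood}(ii) to
      $Q$ and $S(Q)$. Add each resulting edge $e$ to $G$, with weight
      \[
        w(e)=\frac{\len(e)/\nu_r+\delta r}{1-\delta}.
      \]
    \item If $r>2^{-h}$, split each $r$-cluster $Q$ by applying
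      Lemma~\ref{lem:flood}(i) to $Q$ and $S(Q)\cap R_{r/2}$. Permute
      the points of $Q$ in $\sigma$ so that each part is contiguous.
    \end{enumerate}
  \end{minipage}}
  \caption{Approximating the MST. The time limit $\tau$ is given by
    Lemma~\ref{lem:time}.}
  \label{fig:alg}
\end{figure}

Figure~\ref{fig:alg} shows the algorithm. When it reaches scale $r$, it
knows the $r$-clusters, and every $s$-cluster with $s\ge r$ is
contiguous in $\sigma$. This is clear for $r=2^h$. If it holds for $r$,
then $S(Q)$ consists of exactly the lines of $S_r$ that split $Q$.
Hence $\D_{S(Q)}=\D_{S_r}$ on $Q$, and Step~3 produces the
$(r/2)$-clusters. That step moves points only within their $r$-cluster,
so the invariant is preserved.

\begin{defn}
  A round is \emph{accurate} if, for all scales $r$ and all $p,q\in P$,
  \begin{align}
    \bigl|\D_{S_r}(p,q)/\nu_r-\D_L(p,q)\bigr|
      &\le\delta\,\bigl(\D_L(p,q)+r\bigr), \label{eq:estimate}\\
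    \D_L(p,q)&\le\lambda r
      \quad\text{if $p,q$ are in the same $r$-cluster.}
      \label{eq:diam}
  \end{align}
\end{defn}

\begin{lemma}\label{lem:accurate}
  A round is accurate with probability $1-O(n^{-c-1}\log n)$.
\end{lemma}

\begin{proof}
  Fix $r,p,q$, and let $d=\D_L(p,q)$. If $\nu_r=1$, then
  \eqref{eq:estimate} is trivial. Otherwise $\nu_r r=k$, the variable
  $Y=\D_{S_r}(p,q)$ is binomial with mean $\mu=\nu_rd$, and
  \eqref{eq:estimate} says that $|Y-\mu|\le a$, where
  $a=\delta(\mu+k)$. The Chernoff inequality
  \cite[Theorem~2.1]{JLR00} gives
  \[
    \Pr\bigl[\,|Y-\mu|>a\,\bigr]
    \le 2\exp\Bigl(-\frac{a^2}{2\mu+a}\Bigr)
    \le 2\exp\Bigl(-\frac{\delta^2(\mu+k)}{3}\Bigr)
    \le 2e^{-\lambda}.
  \]
  Condition \eqref{eq:diam} always holds for $r=2^h$, as $d\le n$, and
  for $r\le1$, as then $R_r=L$. For other $r$, it fails only if
  $d>\lambda r$ and $R_r$ misses all $d$ separating lines. This has
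  probability $(1-1/r)^d\le e^{-\lambda}$. Now sum over the
  $O(n^2\log n)$ choices of $r,p,q$, using $e^{-\lambda}=n^{-c-3}$.
\end{proof}

The speed of a round is governed by the sum, over all scales $s<2^h$,
\[
  Z=\sum_{s} s\,(N_s-1).
\]
If we delete from $\Topt$ the edges crossed by $R_s$, then each
remaining component lies within one $s$-cluster. So $N_s-1$ is at most
the number of crossings of $R_s$ with $\Topt$, whose expectation is at
most $W/s$. The sum has $2h$ terms, so $\mathbf{E}[Z]\le 2hW$, and
Markov's inequality gives
\begin{equation}\label{eq:markov}
  \Pr[\,Z>8hW\,]\le 1/4 .
\end{equation}

\begin{lemma}\label{lem:time}
  There is a bound $\tau=O(K^2n\log^2n)$, depending only on $n$, $\eps$
  and $c$, such that an accurate round with $Z\le 8hW$ completes all
  scales $r\ge W/n$ within $\tau$ steps.
\end{lemma}

\begin{proof}
  Fix a scale $r\ge W/n$. If $p,q$ are in the same $s$-cluster, where
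  $s\ge r$, then \eqref{eq:estimate} and \eqref{eq:diam} give
  \begin{equation}\label{eq:K}
    \D_{S_r}(p,q)\le\frac kr\bigl((1+\delta)\lambda s+\delta r\bigr)
    \le K\,\frac sr .
  \end{equation}
  Taking $s=r$, we see that Lemma~\ref{lem:flood} applies to every
  $r$-cluster with this value of $K$. The clusters are disjoint, so
  Steps~2 and~3 take $O(K^2n\log n)$ time.

  For Step~1, we bound the number $X$ of crossings of $S_r$ with
  $\sigma$. An edge of $\sigma$ inside an $r$-cluster has at most $K$
  crossings. Charge any other edge to the largest scale $s$ at which
  its endpoints are in different clusters; here $r\le s<2^h$. The
  endpoints share a $2s$-cluster, so by \eqref{eq:K} the edge has at
  most $2Ks/r$ crossings. As the $s$-clusters are contiguous in
  $\sigma$, at most $N_s-1$ edges are charged to $s$. Therefore
  \[
    X\le Kn+2KZ/r\le Kn\,(1+16h).
  \]
  By Lemma~\ref{lem:path}, Step~1 takes $O(Kn\log^3n)$ time, which is
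  $O(K^2n\log n)$ since $K\ge\ln^2n$. There are $O(\log n)$ scales.
\end{proof}

The graph $G$ need not contain the edges of $\Topt$. By the following
standard argument (compare \cite{CRT05}), it is enough that $G$ has a
path of light edges in place of each of them.

\begin{lemma}\label{lem:mst}
  Let $G$ be a multigraph on $P$ with nonnegative weights. Suppose that
  the endpoints of each edge $e\in\Topt$ are joined in $G$ by a path
  whose every edge has weight at most $b(e)$. Then an MST of $G$ has
  weight at most $\sum_{e\in\Topt}b(e)$.
\end{lemma}

\begin{proof}
  For $t\ge0$, let $g(t)$ be the number of components into which the
  edges of $G$ of weight at most $t$ connect $P$. By Kruskal's
  algorithm, an MST of $G$ has exactly $g(t)-1$ edges heavier than $t$.
  An edge $e\in\Topt$ with $b(e)\le t$ has both endpoints in one
  component. Since $\Topt$ is connected, at least $g(t)-1$ of its edges
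  have $b(e)>t$. Integrate both counts over $t\ge0$.
\end{proof}

We can now prove the theorem of \cite{HI00}.

\begin{theorem}\label{theo:main}
  Let $P$ be a set of $n$ points and $L$ a set of $n$ lines in the
  plane, let $0<\eps\le1$, and let $c\ge1$ be a constant. The algorithm
  {\tt HullMST} returns a spanning tree of $P$ in
  $O(\eps^{-4}n\log^7n)$ worst-case time. With probability
  $1-O(n^{-c})$, the weight of this tree under $\D_L$ is at most
  $(1+\eps)W$.
\end{theorem}

\begin{proof}
  The rounds take $O(\lambda\tau)=O(\eps^{-4}n\log^7n)$ time, and this
  also bounds the number $m$ of edges of $G$. An MST of $G$ is found in
  $O(m+n\log n)$ time \cite{FT87}.

  If $W=0$, then every spanning tree is optimal, so assume that
  $1\le W\le n^2$. Consider an edge $e=pq$ of $\Topt$, and let
  $d=\D_L(p,q)$. Let $r$ be the least power of two that is at least
  $\max(4d,W/n)$. This maximum lies in $[1/n,4n]$, so $r$ is a scale,
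  and
  \[
    r\le 8d+2W/n .
  \]
  Say that a round \emph{serves} $e$ if $Z\le8hW$ and $p,q$ are in the
  same $r$-cluster. The sample $R_r$ separates $p$ from $q$ with
  probability at most $d/r\le1/4$. By \eqref{eq:markov}, each round
  serves $e$ with probability at least $1/2$, and so the probability
  that none does is at most $2^{-2\lambda}\le n^{-c-3}$. Together with
  Lemma~\ref{lem:accurate}, this shows that, with probability
  $1-O(n^{-c})$, all rounds are accurate and every edge of $\Topt$ is
  served. Assume that this is the case.

  By Lemma~\ref{lem:time}, a round that serves $e$ completes scale $r$.
  By Lemma~\ref{lem:flood}, it adds to $G$ a path from $p$ to $q$ whose
  edges have length at most $\D_{S_r}(p,q)$. By \eqref{eq:estimate},
  each of these edges has weight at most
  \[
    \frac{(1+\delta)d+2\delta r}{1-\delta}
    \;\le\;
    \frac{(1+17\delta)d+4\delta W/n}{1-\delta}
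    \;=:\;b(e).
  \]
  So $G$ is connected, and by Lemma~\ref{lem:mst} the weight under $w$
  of the returned tree is at most
  \[
    \sum_{e\in\Topt}b(e)\le\frac{1+21\delta}{1-\delta}\,W
    \le(1+44\delta)W=(1+\eps)W .
  \]
  Finally, $w$ never underestimates $\D_L$. Indeed, if an edge $uv$ was
  added to $G$ at scale $s$, then \eqref{eq:estimate} gives
  \[
    (1-\delta)\,\D_L(u,v)\le\D_{S_s}(u,v)/\nu_s+\delta s
    \le\len(uv)/\nu_s+\delta s=(1-\delta)\,w(uv).\qedhere
  \]
\end{proof}

%----------------------------------------------------------------
\section{Conclusions}
\label{sec:conc}

Once the points are clustered, the relevant part of the arrangement is
small enough to be built explicitly, and approximating the crossing MST
needs only textbook tools. All the geometric work is done in the three
lemmas of Section~\ref{sec:hull}. We made no attempt to optimize the
powers of $\log n$ and $1/\eps$.

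Our argument leaves the following questions unanswered:
\begin{itemize}
\item Can an exact MST be computed in $(n+W)\log^{O(1)}n$ time?
\item Har-Peled and Indyk asked about segments and arcs in place of
  lines. There, shortest paths may leave the convex hull, and distances
  are no longer sums over the obstacles. Is there a substitute for
  Lemma~\ref{lem:hull} in this setting?
\end{itemize}

%----------------------------------------------------------------
\end{document}
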